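\documentclass{amsart}

\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\DD}{\mathbb D}
\renewcommand{\AA}{\mathbb A}
\newcommand{\At}{\tilde{\mathbb A}}
\newcommand{\Et}{\tilde{\mathbb E}}
\newcommand{\vE}{v_{\mathbb E}}
\newcommand{\BdR}{\mathbb B_{\mathrm{dR}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Hh}{\mathbb H}
\newcommand{\vp}{\varphi}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\kato}{\mathbf z^{\mathrm{Kato}}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\image}{Im}
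\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Coleman Maps and Iwasawa Theory for Modular Forms of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $k\ge2$ and $p$ an odd prime. When $p$ does not divide the level, Lei, Loeffler and Zerbes attached to $f$ two bounded $p$-adic $L$-functions and two Selmer groups, and proved under further assumptions that these groups are cotorsion. We extend this theory to all $f$ and relate it to the finite layers of the cyclotomic tower. With no condition on the weight, level or slope, we prove Iwasawa-type formulae, with invariants periodic in $n$, for the valuations of the critical values of $f$ twisted by characters of conductor $p^n$, and for the sizes of the corresponding Bloch--Kato Selmer groups. Unless the representation at $p$ is induced, we express the invariants through two suitably chosen Coleman maps, both of whose Selmer groups are cotorsion. For the explicit Coleman maps in weight two, we also remove the assumption $a_p=0$ over the cyclotomic $\Zp$-extension, when $p\ge5$ and $f$ has trivial character.
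\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $f=\sum a_nq^n$ be a normalized newform of weight $k\ge2$ and level $N$, and let $p$ be an odd prime. If $f$ is ordinary at $p$, its critical values twisted by characters of $p$-power conductor are interpolated by a bounded power series. By Weierstrass preparation, their valuations at characters of order $p^n$ are eventually of the form $\mu+\lambda/\phi(p^n)$, where $\phi$ is Euler's function. Mazur's control theorem gives a parallel statement for Selmer groups.

Both arguments break down if $f$ is not ordinary. For $p\nmid N$ and $a_p=0$, Pollack \cite{Po} found two bounded power series, which account for even and for odd $n$ respectively. Kobayashi \cite{Ko} (for elliptic curves) and Lei \cite{Le} (in any weight) matched them with two cotorsion Selmer groups. Sprung \cite{Sp12,Sp17} treated weight two with $a_p\ne0$. In weight two these theories give growth formulae depending on the parity of $n$, of the kind discovered by Kurihara \cite{Ku} and Perrin-Riou \cite{PR03}.

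Lei, Loeffler and Zerbes \cite{LLZ} used a basis of the Wach module to define two Coleman maps in any weight, for $p\nmid N$. These give bounded $p$-adic $L$-functions $\tilde L_{p,1},\tilde L_{p,2}$ and two Selmer groups. Their main theorem \cite[Theorem 1.4]{LLZ} asserts that the Selmer groups are cotorsion, and that the $i$-th characteristic ideal contains $\tilde L_{p,i}$ up to a power of $p$. For $i=2$ the inclusion is stated only for the trivial tame character. The theorem requires one of the following assumptions:
\begin{itemize}
\item[(A)] $f$ is non-ordinary, and $k\ge3$ or $a_p=0$;
\item[(A$'$)] $f$ is ordinary, $k\ge3$, and the representation at $p$ is not split.
\end{itemize}
The images of the Coleman maps were determined in \cite{LLZ11}. Castella, Liu and Wan \cite{CLW} have recently proved the reverse inclusion in many cases with $k<p$. In weight two, Sprung conjectured that both of his functions are always non-zero. The expected vanishing of $\mu$-invariants would imply this; see He--Yan \cite{HY} for $p\le3$.

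Outside weight two, the connection with the finite layers is known only in special cases. Pollack and Weston \cite{PW} studied certain forms congruent to forms of weight two. Upper bounds for Shafarevich--Tate groups were proved in \cite{LLZ17} under restrictions on the weight and slope, and Gajek-Leonard and Lei \cite{GL} have treated Mazur--Tate elements for $k\le p+1$. For $p^2\mid N$ there is in general no Frobenius eigenvalue to work with. See \cite{LPP} for elliptic curves, and \cite[Remark 1.14]{HY}, where the control of individual twists in this case is left open.

\subsection{Statement of the main results}\label{mainresults}

In this paper $f$ is arbitrary: its level may be divisible by any power of $p$, and it may have any character. Let $E\subset\overline{\QQ}_p$ be a finite extension of $\Qp$ containing the $a_n$, with ring of integers $\OO$ and uniformizer $\varpi$. We shall enlarge $E$ once, by an unramified extension (Lemma~\ref{periods}). As in \cite{LLZ}, let $V=V_{\bar f}(k-1)$, and let $T\subset V$ be a $G_\QQ$-stable lattice. Put $\QQ_\infty=\QQ(\mu_{p^\infty})$, $G_\infty=\Gal(\QQ_\infty/\QQ)=\Delta\times\Gamma$ with $\Gamma\cong\Zp$, and $\Lambda=\OO[[\Gamma]]$. We fix a character $\eta$ of $\Delta$ and set
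\[ \cH=H^1_{\Iw}(\Qp,T)^\eta . \]
This is a finitely generated $\Lambda$-module of rank two \cite[\S3.2]{PR94}.

We also fix characters $\chi_n$ of $\Gamma$ of order $p^n$ with $\chi_{n+1}^p=\chi_n$. Up to conjugacy over $E$ there are only finitely many such sequences, so our results cover all characters of large conductor. Let $\kappa$ be the cyclotomic character and $\omega$ the Teichm\"uller character. For $0\le j\le k-2$ put $\chi_{n,j}=\eta\omega^{-j}\chi_n$. This has conductor $p^{n+1}$, and $\chi_{n,j}\kappa^j$ restricts to $\eta$ on $\Delta$. Define
\[
L_{n,j}=\frac{j!\,p^{(n+1)j}\,\tau(\chi_{n,j})\,L(f,\chi_{n,j}^{-1},j+1)}{(2\pi i)^j\,\Omega_f^{\eta(-1)}},
\]
where $\tau$ is the Gauss sum and $\Omega_f^\pm$ are the periods normalizing Kato's zeta element $\kato$. Let $\Sel_{n,j}$ be the Bloch--Kato Selmer group over $\QQ$ of the Cartier dual of $T(\chi_{n,j}^{-1}\kappa^{-j})$, with coefficients in the ring of integers $\OO_n$ of $E(\chi_n)$. For a finite $\OO_n$-module $X$ put $\len X=v_p(\#X)/[E(\chi_n):\Qp]$.

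We order $\QQ^2\cup\{\infty\}$ lexicographically. For $w=(\mu,\lambda)$ we write
\[ w[n]=\mu+\lambda/\phi(p^n). \]
For $0\ne F\in\Lambda[1/p]$, let $w(F)=(\mu(F),\lambda(F))$ be its Iwasawa invariants, with $\mu(p)=1$. For a torsion $\Lambda$-module $X$, let $w(X)=w(\Char X)$.

\begin{theorem}[see Theorems~\ref{Lvalues} and~\ref{growth}]\label{introgrowth}
There is an integer $P\ge1$, depending only on $V|_{G_{\Qp}}$, with the following property. For each $r\in\ZZ/P\ZZ$ there are $w_r^{\mathrm{an}},w_r^{\mathrm{alg}}\in\QQ^2$ such that, for all $0\le j\le k-2$ and all large $n\equiv r\bmod P$, the group $\Sel_{n,j}$ is finite and
\[ v_p(L_{n,j})=w_r^{\mathrm{an}}[n],\qquad \len\Sel_{n,j}=w_r^{\mathrm{alg}}[n]. \]
\end{theorem}

By a \emph{pair of Coleman maps} we mean two linearly independent homomorphisms $\Col_1,\Col_2:\cH\to\Lambda$. The maps of \cite{LLZ} are examples, after scaling by a power of $p$. Put $\tilde L_{p,i}=\Col_i(\kato)$, and let $X_i$ be the $\eta$-component of the dual of the Selmer group cut out by $\ker\Col_i$ (see Section~\ref{signed}). Following \cite{LLZ}, assumption (E) says that the image of $G_{\QQ_\infty}$ contains $\mathrm{SL}_2(\Zp)$ in some basis of $T$.

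\begin{theorem}[see Section~\ref{conclusion}]\label{intromain}
For every $f$ and every $\eta$ there is a pair of Coleman maps satisfying the following condition.
\begin{itemize}
\item[(a)] For $i=1,2$ the module $X_i$ is $\Lambda$-torsion, and $0\ne\varpi^{n_i}\tilde L_{p,i}\in\Char X_i$ for some $n_i\ge0$. Under (E) we may take $n_i=0$, and the $\eta$-part of Kato's main conjecture is equivalent to
\[ \Char X_i\cdot\Char H^2_{\Iw}(\Qp,T)^\eta=\Char\big(\image(\Col_i)/(\tilde L_{p,i})\big). \]
\end{itemize}
Suppose that $V|_{G_{\Qp}}$ is not induced from a character of a quadratic extension, and fix $r\in\ZZ/P\ZZ$. Then the pair can be chosen to satisfy in addition:
\begin{itemize}
\item[(b)] $\displaystyle w_r^{\mathrm{an}}=\min_{i=1,2}\big(w(\tilde L_{p,i})+c_i\big)$ and $\displaystyle w_r^{\mathrm{alg}}=\min_{i=1,2}\big(w(X_i)+c_i'\big)+(0,d)$.
\end{itemize}
Here $c_i,c_i'\in\QQ^2\cup\{\infty\}$ are local constants, defined by the Coleman maps and by $T$ at the primes dividing $Np$. The integer $d\ge0$ vanishes if $T/\varpi T$ is irreducible.
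\end{theorem}

Once one is free to choose the maps, part (a) alone follows from the theorems of Kato and Rohrlich by the argument of \cite{Ko,LLZ}. The new content is Theorem~\ref{introgrowth} and part (b). For $p\nmid N$, the case excluded from (b) is $a_p=0$, where the theory of Pollack and Lei is available.

It is harder to prove (a) for maps prescribed in advance. In weight two, \cite[\S4]{LLZ} singles out the maps attached to the Berger--Li--Zhu basis \cite{BLZ}. For these we can remove assumption (A) on the self-dual components.

\begin{theorem}[see Theorem~\ref{explicit}]\label{introexplicit}
Let $f$ have weight two and trivial character, and let $p\ge5$ be a non-ordinary prime not dividing $N$. If $\eta^2=1$, then the Coleman maps of \cite[\S4]{LLZ} satisfy Theorem~\ref{intromain}(a).
\end{theorem}

Theorems~\ref{introgrowth} and~\ref{intromain} rest on a local result (Theorem~\ref{local}). We map $\cH$ to the $(\vp,G_\infty)$-module of $T$ in such a way that a generator of $\Gamma$ acts as $1+\pi$. We then show that the dual exponential at $\chi_n$ is asymptotically given by $\theta\circ\vp^{-n}$, followed by a Hodge--Tate period. The map is an instance of Colmez's direct image under a local diffeomorphism \cite[\S V.1]{Co}, here the logarithm. We construct it directly because we need its rate of convergence. The reciprocity law of Cherbonnier--Colmez, which we use, was applied to de Rham representations in a related way by Rodrigues Jacinto \cite{RJ}. Theorem~\ref{introexplicit} instead exploits a lack of symmetry under the functional equation, which Sprung \cite{Sp17} observed for his own functions.

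We do not prove cotorsion for the prescribed maps on every component, nor for the prescribed second Selmer group of a locally split ordinary form. Corollary~\ref{nonorms} shows that Pollack's deduction of non-vanishing from Rohrlich's theorem has no analogue for non-ordinary $a_p\ne0$. We also prove nothing new about the reverse inclusion in the main conjecture.

\subsection{Notation}

Write $\sigma_b$ for the element of $G_\infty$ with $\kappa(\sigma_b)=b$. Put $u=\exp(p)$ and $\gamma=\sigma_u$. As our compatible system of roots of unity we take $\zeta_n=\chi_n(\gamma)$. Let $K_n=\Qp(\zeta_n)$, and let $H$ be the absolute Galois group of $\bigcup K_n$. We normalize $v_p(p)=1$ and write $Q$ for the fraction field of $\Lambda$. Unadorned tensor products are over $\Zp$.

\section{Representations of \texorpdfstring{$G_{\Qp}$}{G(Qp)}}

Until Section~\ref{modular}, $V$ may be any two-dimensional de Rham representation of $G_{\Qp}$ over $E$ with Hodge--Tate weights $0$ and $k-1\ge1$.

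\subsection{\texorpdfstring{$(\vp,G_\infty)$}{(phi,G)}-modules}

We use the rings $\AA_{\Qp}\subset\AA\subset\At=W(\Et)$ and $\At^+$ recalled in \cite[\S2]{LLZ}. For $x=(x^{(n)})\in\Et$ put $\vE(x)=v_p(x^{(0)})$. Let $\pi=[(\zeta_n)]-1$, with reduction $\bar\pi\in\Et$. Put $\OO_\cE=\OO\otimes\AA_{\Qp}$ and $\cE=\OO_\cE[1/p]$. The module $D=(T\otimes\AA)^H$ is free of rank two over the discrete valuation ring $\OO_\cE$. For $x\in D$ we have
\begin{equation}\label{expand}
x=\sum_b(1+\pi)^b\vp^m\psi^m\big((1+\pi)^{-b}x\big),
\end{equation}
where $b$ runs over any set of representatives of $\Zp/p^m\Zp$. We identify $H^1_{\Iw}(\Qp,T)$ with $D^{\psi=1}$ by Fontaine's isomorphism \cite[\S II.1]{CC99}.

For integers $M,s\ge1$ and $C$, put
\[ U_{M,C}=\Big\{\sum_{l\ge0}p^l[x_l]\in\At:\ \vE(x_l)\ge C\text{ for }l<M\Big\},\qquad W_s=\bigcap_{M\ge1}U_{M,-sM}. \]
We have $U_{M,C}=[\xi]\At^++p^M\At$ whenever $\vE(\xi)=C$. So these sets are Galois-stable $\At^+$-modules, and $\vp(U_{M,C})=U_{M,pC}$. We use the same letters for their tensor products with $T$ or $\OO$.

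The $U_{M,C}$ form a basis of neighbourhoods of $0$ for the weak topology. In this topology $D$ is complete, its $\OO_\cE$-submodules are closed, and $(b,g,x)\mapsto(1+\pi)^bg(x)$ is continuous on $\Zp\times G_\infty\times D$. An element is \emph{overconvergent} if it lies in some $W_s$. If $x\in W_s$ and $p^n>s$, the series defining $\vp^{-n}(x)$ converges in $\BdR^+$.

\begin{lemma}\label{bounded}
Let $y\in D^{\psi=1}$. There are a compact set $B\subset D$ and integers $s,n_0$ with $p^{n_0}\ge2s$ such that:
\begin{enumerate}
\item $\psi^m((1+\pi)^by)\in B$ for all $m\ge0$ and $b\in\Zp$;
\item $B\subset W_s$;
\item $\vp^{-n_0}(B)\subset K_{n_0}((t))\otimes\DD_{\dR}(V)$, and the coefficient of each power of $t$ is bounded on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\ge1$ let $R_a$ be the ring of sums $\sum_{l\ge0}F_l\,(p/\pi^a)^l$ with $F_l\in\Zp[[\pi]]$. The sets $\pi^{-a}R_a$ are compact and increasing. Their union is the ring of overconvergent elements of $\AA_{\Qp}$. Since $\vp(\pi)\equiv\pi^p\bmod p\Zp[[\pi]]$, a geometric series shows that $\vp(\pi)/\pi^p$ is a unit in $R_{pa}$, and also in the ring defined likewise using $p/\vp(\pi)^a$. These two rings therefore coincide, which gives $\psi(\pi^{-pa}R_{pa})\subset\pi^{-a}R_a$.

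By \cite{CC98}, $D$ has an overconvergent $\AA_{\Qp}$-basis $(e_i)$. By \cite[Proposition III.3.2]{CC99}, $y$ is overconvergent. Put $B=\sum\pi^{-a}R_ae_i$, with $a$ so large that $y\in B$ and $e_i\in\sum_l\pi^{-a}R_a\vp(e_l)$ for all $i$. Then $B\subset\sum_l\pi^{-pa}R_{pa}\vp(e_l)$, so $\psi(B)\subset B$. This proves (1), and (2) holds for large $s$.

Since $V$ is de Rham, $\vp^{-n_0}(e_i)\in K_{n_0}((t))\otimes\DD_{\dR}(V)$ for large $n_0$ \cite[\S5.3]{Be02}. For $F\in\pi^{-a}R_a$ we have $\vp^{-n_0}(F)=F(\zeta_{n_0}e^{t/p^{n_0}}-1)$. Each Taylor coefficient of this is bounded independently of $F$ once $\phi(p^{n_0})>a$. This proves (3).
\end{proof}

\subsection{The dual exponential map}

Choose a basis $\nu,\nu'$ of $\DD_{\dR}(V)$ with $\nu\in\mathrm{Fil}^0$. Then $\nu,t^{k-1}\nu'$ is a basis of $V\otimes\BdR^+$ over $E\otimes\BdR^+$. The first coordinate is a Galois-equivariant surjection $\nu^*:V\otimes\BdR^+\to E\otimes\BdR^+$.

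Let $y\in D^{\psi=1}$ and $0\le j\le k-2$. The dual exponential of the image of $y$ in $H^1(K_n,V(-j))$ is $x_{n,j}(y)\,t^j\nu$ for some $x_{n,j}(y)\in E\otimes K_n$. The reciprocity law \cite[Th\'eor\`eme IV.2.1]{CC99} says that for large $n$,
\begin{equation}\label{reciprocity}
x_{n,j}(y)\text{ is the coefficient of $t^j$ in }p^{-n}\nu^*\vp^{-n}(y).
\end{equation}

For $\chi$ of conductor $p^{n+1}$, let $\mathcal G_\chi:E\otimes K_{n+1}\to\overline{\QQ}_p$ be the $E$-linear map with
\[ \mathcal G_\chi(x)=\tau(\chi^{-1})^{-1}\sum_{a\in(\ZZ/p^{n+1})^\times}\chi(a)^{-1}\sigma_a(x)\qquad(x\in K_{n+1}). \]
It sends $\zeta_{n+1}^b$ to $\chi(b)$, which is $0$ if $p\mid b$. For $y\in\cH$ we put
\[ S_{n,j}(y)=j!\,p^{(n+1)(j+1)}\,\mathcal G_{\chi_{n,j}}\big(x_{n+1,j}(y)\big). \]
Up to a non-zero factor independent of $y$, this is the dual exponential of the image of $y$ in $H^1(\Qp,V(\chi_{n,j}^{-1}\kappa^{-j}))$.

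\subsection{Hodge--Tate periods}

Reduce $\nu^*$ modulo $t$ and compose with the multiplication $E\otimes\Cp\to\Cp$. This gives a non-zero map
\[ \per:V\otimes\Cp\longrightarrow\Cp, \]
which is $E$-linear, $\Cp$-linear and $G_E$-equivariant.

\begin{lemma}\label{periods}
After replacing $E$ by a finite unramified extension, $V$ has a basis $b_1,b_2$ with $T\subset\OO b_1+\OO b_2$ and $\per(b_1)\ne0$, for which one of the following holds:
\begin{itemize}
\item[(I)] $\per(b_2)\ne0$ and $v_p(\per b_2)-v_p(\per b_1)\notin v_p(E^\times)$;
\item[(II)] $\per(b_2)=0$, and $Eb_2$ is stable under a subgroup of $G_{\Qp}$ of index at most two.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\breve E\subset\Cp$ be the completed maximal unramified extension of $E$. Start with any basis with $\per(b_1)\ne0$, and put $\rho=\per(b_2)/\per(b_1)$.

Suppose that $\rho\notin\breve E$. The fields $\Cp$ and $\breve E$ have the same residue field. So if $v_p(\rho-a)\in v_p(E^\times)$, we can increase this valuation by adding to $a$ a power of $\varpi$ times a root of unity of order prime to $p$. Starting from $a=0$, the process must stop, since $\breve E$ is complete and discretely valued. Replacing $b_2$ by $b_2-ab_1$ gives (I).

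Suppose that $\rho\in\breve E$. Then $b_2-\rho b_1$ spans the kernel of $\per$ on $V\otimes_E\breve E$, and this line is stable under the inertia group of $E$. No open subgroup of inertia acts on $V$ by scalars, since the Hodge--Tate weights are distinct. Hence at most two lines of $V\otimes_E\breve E$ are stable under an open subgroup of inertia. They are permuted by $G_{\Qp}$ acting on $V$, and by the Frobenius of $\breve E/E$. So our line is defined over the unramified quadratic extension of $E$, and (II) holds.

Finally, divide $b_1$ and $b_2$ by a power of $p$.
\end{proof}

We fix such a field $E$ and basis. Let $E_0$ be the maximal unramified subfield of $E$, and put $P=[E_0:\Qp]$.

\section{The Coleman maps}

\subsection{The logarithmic transform}

Let $y\in D^{\psi=1}$, and take $B$, $s$, $n_0$ as in Lemma~\ref{bounded}. For $i\in\Zp$ and $m,j\ge0$ put
\begin{align*}
y_{i,m}&=\psi^{m+1}\big((1+\pi)^{-1}\gamma^{-i}y\big)=\gamma^{-i}\psi^{m+1}\big((1+\pi)^{-u^i}y\big),\\
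J_m^{(j)}(y)&=\sum_{i=0}^{p^m-1}u^{ij}(1+\pi)^i\vp^m(y_{i,m}).
\end{align*}
All the $y_{i,m}$ lie in the compact set $G_\infty B\subset W_s$. In particular
\begin{equation}\label{Jbounded}
\vp^{-m}J_m^{(j)}(y)\in W_s .
\end{equation}

For $d\in\ZZ$ write $u^{p^md}=1+p^{m+1}d+p^{m+2}h_d$, so that $h_d\in p^m\Zp$. The definition gives
\[ \gamma^{p^md}y_{i+p^md,m+1}=(1+\pi)^{-h_d}\psi\big((1+\pi)^{-d}y_{i,m}\big). \]
With \eqref{expand} this yields the first identity below, and the second is proved in the same way:
\begin{align}
y_{i,m}&=\sum_{d=0}^{p-1}(1+\pi)^d\,\vp\big((1+\pi)^{h_d}\gamma^{p^md}y_{i+p^md,m+1}\big),\label{refine}\\
y_{i,m}&=(1+\pi)^{1+ph_1}\gamma^{p^m}y_{i+p^m,m}.\label{shift}
\end{align}

\begin{proposition}\label{limit}
The limit $J^{(j)}(y)=\lim_mJ^{(j)}_m(y)$ exists in $D$. Moreover
\[ J^{(j)}(y)=\sum_{i=0}^{p^m-1}(1+\pi)^i\vp^m\big(u^{ij}y_{i,m}+\epsilon_{i,m}\big), \]
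where $\epsilon_{i,m}\in D$ tends to $0$ as $m\to\infty$, uniformly in $i$. In particular $\vp^{-m}\big(J^{(j)}(y)-J^{(j)}_m(y)\big)\to0$.
\end{proposition}

\begin{proof}
By \eqref{refine}, we have $J^{(j)}_{m+1}(y)-J^{(j)}_m(y)=\sum_{i'<p^{m+1}}(1+\pi)^{i'}\vp^{m+1}(\delta_{i',m})$. Here, for $i'=i+p^md$ with $0\le i<p^m$,
\[ \delta_{i',m}=u^{ij}\big(u^{p^mdj}-(1+\pi)^{h_d}\gamma^{p^md}\big)y_{i',m+1}. \]
As $m\to\infty$ we have $u^{p^mdj}\to1$, $h_d\to0$ and $\gamma^{p^md}\to1$, while $y_{i',m+1}$ stays in a compact set. Hence $\delta_{i',m}\to0$ uniformly in $i'$. Put
\[ \epsilon_{i,m}=\sum_{m'\ge m}\ \sum_{\substack{0\le i'<p^{m'+1}\\ i'\equiv i\bmod p^m}}(1+\pi)^{(i'-i)/p^m}\vp^{m'+1-m}(\delta_{i',m'}). \]
For $C\ge0$ the set $U=D\cap U_{M,C}$ is a closed $\OO[[\pi]]$-module stable under $\vp$. So this series converges, and it lies in $U$ as soon as all $\delta_{i',m'}$ with $m'\ge m$ do. This proves the first two claims. The last follows because $\vp^{-m}(1+\pi)\in\At^+$.
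\end{proof}

We write $J=J^{(0)}$. A \emph{tower} is a sequence $(\fL_r)_{r\in\ZZ}$ of $\OO_\cE$-submodules of $D$ with $\vp(\fL_r)\subset\fL_{r+1}$ and $\psi(\fL_r)\subset\fL_{r-1}$.

\begin{lemma}\label{towers}
Let $(\fL_r)$ be a tower, and suppose that $J(y)\in\fL_r$.
\begin{enumerate}
\item We have $J^{(j)}(y)-J(y)\in p\fL_r$ for all $j$.
\item If the tower is stable under $\Gamma$, then $y_{i,m}\in\fL_{r-m}$ for all $m\ge0$ and $0\le i<p^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{limit} with $j=0$. It gives $y_{i,m}+\epsilon_{i,m}=\psi^m((1+\pi)^{-i}J(y))\in\fL_{r-m}$. Since $u\equiv1\bmod p$, part (1) follows from
\[ J^{(j)}(y)-J(y)=\lim_m\sum_i(u^{ij}-1)(1+\pi)^i\vp^m(y_{i,m}+\epsilon_{i,m}). \]
For (2), let $U=D\cap U_{M,C}$ with $C\ge0$. For large $m$ we have $y_{i,m}\in\fL_{r-m}+U$ for all $0\le i<p^m$. By \eqref{refine} and descending induction, the same holds for every $m$. Now let $U$ shrink, and use that $\fL_{r-m}$ is closed.
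\end{proof}

\begin{proposition}\label{iso}
Embed $\Lambda$ in $\OO_\cE$ by $\gamma\mapsto1+\pi$. Then $J$ is $\Lambda$-linear, and it induces an isomorphism $\cE\otimes_\Lambda\cH\cong D[1/p]$.
\end{proposition}

\begin{proof}
We have $(\gamma y)_{i,m}=y_{i-1,m}$, so
\[ J^{(0)}_m(\gamma y)-(1+\pi)J^{(0)}_m(y)=\vp^m\big(y_{-1,m}-(1+\pi)y_{p^m-1,m}\big). \]
This tends to $0$ by \eqref{shift} and compactness. The estimates in Proposition~\ref{limit} are uniform on the orbit $\Gamma y$. They are then uniform on $\Lambda y$, because the sets $U$ are closed $\OO$-modules. Thus $J$ is continuous on $\Lambda y$, and hence $\Lambda$-linear.

Suppose that $y\in\cH$ and $J(y)\in\varpi D$. Lemma~\ref{towers}(2), for the constant tower $\varpi D$, gives $\psi((1+\pi)^{-1}y)\in\varpi D$. Applying $\Delta$, we get $\psi((1+\pi)^{-b}y)\in\varpi D$ for all $b\in\mu_{p-1}$. By \eqref{expand}, $y\equiv\vp(y)\bmod\varpi$. The group $(D/\varpi)^{\vp=1}=(T/\varpi)^H$ is finite, and $\cH\cap\varpi D=\varpi\cH$. So $J:\cH/\varpi\to D/\varpi$ has finite kernel. As $\cH/\varpi$ has rank at least two over $\Lambda/\varpi$, the image spans $D/\varpi$. Thus $J(\cH)$ spans $D$, and we conclude by comparing dimensions.
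\end{proof}

\subsection{Interpolating properties}

\begin{proposition}\label{interpolation}
Let $y\in\cH$ and $0\le j\le k-2$. For large $n$, with $m=n-n_0$, we have
\[ S_{n,j}(y)=(p-1)\per\big(\theta\vp^{-n}J_m^{(j)}(y)\big)+O(p^n). \]
The error term has valuation at least $n-O(1)$, and it is zero if $j=0$.
\end{proposition}

\begin{proof}
Write $\chi=\chi_{n,j}$. Let $b$ run over representatives of $\Zp/p^{m+1}$, chosen so that the units among them are the $\delta u^i$ with $\delta\in\mu_{p-1}$ and $0\le i<p^m$. Put $y^b=\psi^{m+1}((1+\pi)^{-b}y)\in B$, and write $\nu^*\vp^{-n_0}(y^b)=\sum_{l\ge0}A_l(b)t^l$. For each $l$, the elements $A_l(b)\in E\otimes K_{n_0}$ are bounded independently of $b$ and $n$. By \eqref{expand},
\begin{equation}\label{localized}
\nu^*\vp^{-n-1}(y)=\sum_b\zeta_{n+1}^b\,e^{bt/p^{n+1}}\sum_{l\ge0}A_l(b)t^l .
\end{equation}

For $m\ge n_0$ and $x\in\Zp$ we have $p^{-1}\log(1+p^{m+1}x)\equiv p^mx\bmod p^n$. Hence $\chi(1+p^{m+1}x)=\zeta_{n_0}^x$. For a unit $b$ it follows that
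\[ \mathcal G_\chi(\zeta_{n+1}^b\zeta_{n_0}^x)=\chi(b+p^{m+1}x)=\chi(b)\,\zeta_{n_0}^{x/b}. \]
By linearity, $\mathcal G_\chi(\zeta_{n+1}^bA)=\chi(b)\sigma_b^{-1}(A)$ for all $A\in E\otimes K_{n_0}$, where the right side is mapped to $\overline{\QQ}_p$ by multiplication. The left side vanishes if $p\mid b$. So \eqref{reciprocity} and \eqref{localized} give
\[ S_{n,j}(y)=\sum_{p\nmid b}\chi(b)\sum_{l=0}^j\frac{j!}{(j-l)!}\,p^{(n+1)l}\,b^{j-l}\,\sigma_b^{-1}\big(A_l(b)\big). \]

The terms with $l\ge1$ are $O(p^n)$. For $b=\delta u^i$ we have $\chi(b)b^j=\eta(\delta)\zeta_n^iu^{ij}$ and $\sigma_b^{-1}y^b=\eta(\delta)^{-1}y_{i,m}$. As $\nu^*$ is Galois-equivariant, the terms with $l=0$ add up to
\[ (p-1)\sum_iu^{ij}\zeta_n^i\per\big(\theta\vp^{-n_0}y_{i,m}\big)=(p-1)\per\big(\theta\vp^{-n}J_m^{(j)}(y)\big).\qedhere \]
\end{proof}

\subsection{Valuations}

We have $\OO\otimes\At=\prod_{r\in\ZZ/P\ZZ}\At_r$, where $\At_r$ is the factor in which $a\otimes1=1\otimes\vp^r(a)$ for integers $a$ of $E_0$. Each $\At_r$ is a complete discrete valuation ring with uniformizer $\varpi$ and residue field $\Et$. Frobenius maps $\At_r$ to $\At_{r+1}$, inertia preserves each factor, and $H$ permutes the factors transitively.

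Write the $r$-th component of $X\in\OO\otimes\At$ as $\sum_l\varpi^l[x_l]$. If $X\in U_{M,C}$, then $\vE(x_l)\ge C$ whenever $v_p(\varpi^l)<M$. Let $l_0$ be the least index with $x_{l_0}\ne0$, and put
\[ w_r(X)=\big(v_p(\varpi^{l_0}),\ \vE(x_{l_0})/\vE(\bar\pi)\big). \]
Put $w_r(X)=\infty$ if the component is zero. Then $w_r$ is multiplicative and ultrametric, and it agrees with $w$ on $\Lambda$.

Let $\ev_n$ be the $\OO$-linear extension of $\theta\vp^{-n}$, with values in $\Cp$. For $n\equiv r\bmod P$ it factors through the $r$-th component. If moreover $X\in W_s$ and $p^n>s$, then $\ev_n(X)=\sum_l\varpi^lx_l^{(n)}$.

\begin{lemma}\label{evaluation}
Let $X_m,X\in\OO\otimes\At$ satisfy $\vp^{-m}X_m\in W_s$ and $\vp^{-m}(X_m-X)\to0$, and suppose that $p^{n_0}\ge2s$. Let $n\to\infty$ with $n\equiv r\bmod P$. Then $v_p(\ev_nX_{n-n_0})$ is eventually equal to $w_r(X)[n]$ if $w_r(X)\ne\infty$, and it tends to $\infty$ otherwise.
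\end{lemma}

\begin{proof}
Put $m=n-n_0$. Write the $r$-th components of $X$, $X_m$ and $X_m-X$ as $\sum\varpi^l[x_l]$, $\sum\varpi^l[x_{m,l}]$ and $\sum\varpi^l[z_{m,l}]$. The $l$-th term of $\ev_nX_m$ has valuation
\[ V_l=v_p(\varpi^l)+p^{-n}\vE(x_{m,l}). \]
The first hypothesis gives $\vE(x_{m,l})\ge-p^ms(v_p(\varpi^l)+1)$, so $V_l\ge(v_p(\varpi^l)-1)/2$. It is therefore enough to consider a fixed finite set of indices $l$. The second hypothesis gives $p^{-n}\vE(z_{m,l})\to\infty$ for each $l$.

Let $l_0\le\infty$ be the least index with $x_{l_0}\ne0$. For $l<l_0$ we have $x_{m,l}=z_{m,l}$, so $V_l\to\infty$. Next, $x_{m,l_0}=x_{l_0}+z_{m,l_0}$. Since $\vE(\bar\pi)=p/(p-1)$, we get $V_{l_0}=w_r(X)[n]$ for large $n$. Finally, for each $M$ there is a $C$ such that $U_{M,C}$ contains $X$, and hence contains $X_m$ for large $m$. So $\liminf V_l\ge v_p(\varpi^l)$ for $l>l_0$. Thus the term $l_0$ eventually has strictly the smallest valuation.
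\end{proof}

For $x=x_1b_1+x_2b_2\in D$, with $x_a\in\OO\otimes\AA$, we define
\[ w_r(x)=\min_{a:\ \per(b_a)\ne0}\Big(w_r(x_a)+\big(v_p(\per b_a),0\big)\Big). \]
We extend this to $D[1/p]$ by scaling. For $y\in Q\otimes_\Lambda\cH$ we abbreviate $w_r(J(y))$ to $w_r(y)$. This function is ultrametric, and $w_r(Fy)=w(F)+w_r(y)$ for $F\in Q^\times$.

\begin{theorem}\label{local}
Let $y\in\cH$ and $0\le j\le k-2$, and let $n\to\infty$ with $n\equiv r\bmod P$.
\begin{enumerate}
\item If $w_r(y)\ne\infty$, then $v_p(S_{n,j}(y))=w_r(y)[n]$ for large $n$.
\item If $w_r(y)=\infty$, then $v_p(S_{n,j}(y))\to\infty$, and $S_{n,0}(y)=0$ for large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $a\in\{1,2\}$ and $l\ge0$. Let $\fL_r$ consist of those $x\in D$ for which the $r$-th component of $x_a$ is divisible by $\varpi^l$. This is a tower, since $\vp$ and $\psi$ act $\OO$-linearly on $\OO\otimes\AA$ and shift the components by $1$ and $-1$. By Lemma~\ref{towers}(1), the $a$-th coordinates of $J^{(j)}(y)$ and $J(y)$ have the same value of $w_r$.

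By \eqref{Jbounded} and Proposition~\ref{limit}, Lemma~\ref{evaluation} applies to each coordinate of $x=J^{(j)}_m(y)$. We have
\[ \per(\theta\vp^{-n}x)=\per(b_1)\ev_n(x_1)+\per(b_2)\ev_n(x_2). \]
In case (II) of Lemma~\ref{periods} only one term occurs. In case (I), if the valuations of both terms have finite limits, these limits lie in different cosets of $v_p(E^\times)$. So there is no cancellation. Proposition~\ref{interpolation} now gives (1) and the first half of (2).

For the second half, consider the tower $\mathfrak N_r=\{x\in D:w_r(x)=\infty\}$. It is stable under $\Gamma$. Indeed, wild inertia surjects onto $\Gamma$ and preserves each $\At_r$, and in case (II) it preserves $Eb_2$ because $p$ is odd. By Lemma~\ref{towers}(2), $J(y)\in\mathfrak N_r$ implies $J^{(0)}_m(y)\in\mathfrak N_r$ for every $m$. So $S_{n,0}(y)=0$, by the case $j=0$ of Proposition~\ref{interpolation}.
\end{proof}

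In case (I) we have $\mathfrak N_r=0$, since elements of $D$ are fixed by $H$, which permutes the components transitively. This gives the following complement to Berger's theorem on universal norms \cite{Be05}.

\begin{corollary}\label{nonorms}
Suppose that $V$ is absolutely irreducible on every open subgroup of $G_{\Qp}$. If $y\in\cH$ is not $\Lambda$-torsion, then $S_{n,j}(y)\ne0$ for all large $n$.
\end{corollary}

\subsection{Adapted Coleman maps}

\begin{proposition}\label{adapted}
Suppose that $V$ is not induced from a quadratic extension of $\Qp$, and fix $r$. Then $Q\otimes_\Lambda\cH$ has a basis $z_1,z_2$ such that
\begin{equation}\label{orthogonal}
w_r(F_1z_1+F_2z_2)=\min_{i=1,2}\big(w(F_i)+w_r(z_i)\big)\qquad\text{for all }F_1,F_2\in Q.
\end{equation}
\end{proposition}

\begin{proof}
In case (II), the hypothesis forces $Eb_2$ to be stable under $G_{\Qp}$. Take for $z_2$ a non-torsion element of $H^1_{\Iw}(\Qp,Eb_2)^\eta$. Then $w_r(z_2)=\infty$, and any complementary $z_1$ will do.

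In case (I), the first entry $\mu_r$ of $w_r$ defines a norm on the $\cE$-vector space $D[1/p]$, with a discrete set of values. Start with any basis $z_1,z_2$. By Proposition~\ref{iso}, $J(z_2)$ lies outside the line $\cE J(z_1)$, which is closed for this norm. So $\mu_r(z_2-Fz_1)$ attains a maximum for $F\in Q$, and we may assume that it does so at $F=0$. If $\mu_r(z_1)-\mu_r(z_2)\notin v_p(E^\times)$, then \eqref{orthogonal} follows from the ultrametric inequality.

Otherwise we rescale so that $\mu_r(z_1)=\mu_r(z_2)$. The minima defining $w_r(z_1)$ and $w_r(z_2)$ are then attained at the same coordinate, with the same index $l_0$. Let $\xi_1,\xi_2\in\Et$ be the leading coefficients. The image of $\Lambda_{(\varpi)}$ in $\Et$ is a local field $\mathbb F((\bar\pi))$. By maximality, $\xi_2/\xi_1$ does not lie in it. Choose a point of this field closest to $\xi_2/\xi_1$, lift it to $F\in\Lambda_{(\varpi)}$, and replace $z_2$ by $z_2-Fz_1$. Now $w_r(z_2)\ge w_r(z_2-F'z_1)$ for all $F'\in Q$, which implies \eqref{orthogonal}.
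\end{proof}

\subsection{Modular forms}\label{modular}

We return to $V=V_{\bar f}(k-1)$, which is de Rham at $p$ with weights $0$ and $k-1$. We write $\kato$ for the $\eta$-component of Kato's zeta element, normalized using generators of the two eigenspaces of complex conjugation on $T$. We use the same symbol for its image in $\cH[1/p]$. By \cite[Theorem 12.5(1)]{Ka}, which holds for any level, $S_{n,j}(\kato)$ equals $L_{n,j}$ up to a $p$-adic unit.

\begin{theorem}\label{Lvalues}
For every $r$, the element $w_r^{\mathrm{an}}:=w_r(\kato)$ is finite. For $0\le j\le k-2$ and large $n\equiv r\bmod P$, we have $v_p(L_{n,j})=w_r^{\mathrm{an}}[n]$.
\end{theorem}

\begin{proof}
We have $L_{n,0}\ne0$ for all large $n$. For $k=2$ this is Rohrlich's theorem. For $k\ge3$ it follows from the functional equation and the theorem of Jacquet--Shalika. Both are recalled in \cite[Theorem 13.5]{Ka}. So case (2) of Theorem~\ref{local} cannot occur, and case (1) applies.
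\end{proof}

In particular, $\kato$ is non-zero in $Q\otimes_\Lambda\cH$.

\section{The Berger--Li--Zhu basis in weight two}

In this section $f$ has weight two and trivial character, $p\ge5$, $p\nmid N$ and $v_p(a_p)>0$. We let $\eta$ vary, and write $\tilde L^\eta_{p,i}$ for the functions of \cite[\S4]{LLZ}.

\begin{theorem}\label{explicit}
For each $i\in\{1,2\}$ and each $\eta$, at least one of $\tilde L_{p,i}^{\eta}$ and $\tilde L_{p,i}^{\eta^{-1}}$ is non-zero.
\end{theorem}

With Proposition~\ref{cotorsion} below, this gives Theorem~\ref{introexplicit}. The case $a_p=0$ is \cite[Corollary 5.11]{Po}, by the comparison in \cite[\S5.2]{LLZ}. So we assume $a_p\ne0$. The roots $\alpha,\beta$ of $X^2-a_pX+p$ are distinct by \cite{CE}, and hence $\alpha^2\ne\beta^2$.

We recall the following from \cite[\S\S3.5, 4.3 and 5.4]{LLZ}. Put $q=\vp(\pi)/\pi$. The Wach module of $V_f$ has a basis with $\vp(n_1)=qn_2$ and $\vp(n_2)=-n_1+a_pn_2$. The twists $m_i$ of $\pi^{-1}n_i$ form a basis of the Wach module of $V$, and
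\begin{equation}\label{wach}
m_2=\vp(m_1),\qquad m_1=a_p\vp(m_1)-q\,\vp^2(m_1).
\end{equation}
Let $\tilde L_{p,\alpha},\tilde L_{p,\beta}$ be the $p$-adic $L$-functions of Amice--V\'elu and Vishik. After extending scalars, $\DD_{\mathrm{cris}}(V)$ has $\vp$-eigenvectors $v_\alpha,v_\beta$, with eigenvalues $\alpha^{-1},\beta^{-1}$, such that
\begin{equation}\label{decomposition}
\sum_{i=1,2}\tilde L_{p,i}\cdot\big[(1+\pi)\vp^i(m_1)\big]=\big[\tilde L_{p,\alpha}\cdot(1+\pi)\big]v_\alpha+\big[\tilde L_{p,\beta}\cdot(1+\pi)\big]v_\beta .
\end{equation}
Both sides are the image of the zeta element under $1-\vp$.

Write $m_1=F_\alpha v_\alpha+F_\beta v_\beta$. Here $F_\alpha,F_\beta$ are power series in $\pi$ converging on the open unit disc, which we view as distributions on $\Zp$. Both are non-zero, since $m_1$ and $\vp(m_1)$ are independent.

\begin{lemma}\label{moments}
We have $F_\alpha(0)\ne0$. For $i=1,2$ there is a series $G_i\in\Zp[[Z]]$, depending only on $p$ and $i$, with $G_i\equiv\frac{Z}{2(1-Z)}\bmod p$ and
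\[ F_\alpha(0)^{-1}\int_{\Zp}\log(1+p^ix)\,dF_\alpha=p^{i-1}G_i(\beta^2). \]
The same holds with $\alpha$ and $\beta$ exchanged.
\end{lemma}

\begin{proof}
Put $Z=\beta^2$, so that $\beta/\alpha=Z/p$ and $v_p(Z)>0$. By \eqref{wach},
\[ F_\alpha=(1+Z/p)\,\vp(F_\alpha)-(Z/p)(q/p)\,\vp^2(F_\alpha). \]
We expand in $t=\log(1+\pi)$. We have $q/p=\sum s_lt^l/l!$, where $s_l=p^{-1}\sum_{d=0}^{p-1}d^l$. Put $N_a=\int(px)^a\,dF_\alpha$. Comparing coefficients gives
\[ (1-p^a)(1-p^{a-1}Z)N_a=-p^{a-1}Z\sum_{l<a}\binom al s_{a-l}\,p^lN_l\qquad(a\ge1). \]
So $N_0=F_\alpha(0)$ determines $F_\alpha$, and it is non-zero. Scale so that $N_0=1$. Then $N_1=Z/(2(1-Z))$.

We have $s_l\in p^{-1}\Zp$ for all $l$, and $s_1,s_2\in\Zp$ because $p\ge5$. By induction, the $N_a$ are universal series with $N_2\in p\Zp[[Z]]$ and $N_a\in p^{a-2}\Zp[[Z]]$ for $a\ge3$. Hence $N_a/a\in p\Zp[[Z]]$ for $a\ge2$. We take $G_i=\sum_{a\ge1}(-p^{i-1})^{a-1}N_a/a$.
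\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Suppose that $\tilde L_{p,3-i}$ vanishes on the components $\eta$ and $\eta^{-1}$. Then $\tilde L_{p,i}$ vanishes on neither, by Theorem~\ref{Lvalues}. For $s\in\Zp$ put
\[ I_\alpha(s)=F_\alpha(0)^{-1}\int(1+p^ix)^s\,dF_\alpha, \]
and define $I_\beta$ likewise. Let $\langle\kappa\rangle=\kappa\omega^{-1}$. By \eqref{decomposition},
\[ \tilde L_{p,\alpha}(\eta^{\pm1}\langle\kappa\rangle^s)=\alpha^{-i}F_\alpha(0)\,I_\alpha(s)\,\tilde L_{p,i}(\eta^{\pm1}\langle\kappa\rangle^s), \]
and similarly for $\beta$.

The functional equation \cite[\S I.17]{MTT} relates $\tilde L_{p,\alpha}(\rho)$ to $\tilde L_{p,\alpha}(\rho^{-1})$ by a factor which is the same for $\alpha$ and $\beta$. Hence
\[ \tilde L_{p,\alpha}(\rho)\tilde L_{p,\beta}(\rho^{-1})=\tilde L_{p,\alpha}(\rho^{-1})\tilde L_{p,\beta}(\rho). \]
Take $\rho=\eta\langle\kappa\rangle^s$, and cancel the factors $\tilde L_{p,i}$, which have finitely many zeros. We get $I_\alpha(s)I_\beta(-s)=I_\alpha(-s)I_\beta(s)$. Differentiating at $s=0$ gives $G_i(\beta^2)=G_i(\alpha^2)$. But $G_i$ is injective on the open unit disc, since $G_i'(0)$ is a unit. This contradicts $\alpha^2\ne\beta^2$.
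\end{proof}

\section{Selmer groups and main conjectures}

Let $\Sigma$ be the set of primes dividing $Np$, and $G_\Sigma$ the Galois group of the maximal extension of $\QQ$ unramified outside $\Sigma$ and $\infty$. Put $A=\Hom(T,\mu_{p^\infty})$. We write
\[ \Hh^1=H^1_{\Iw}(G_\Sigma,T)^\eta,\qquad\Hh^2_\Sigma=H^2_{\Iw}(G_\Sigma,T)^\eta. \]
For $\ell\in\Sigma$, let $\Hh^2_\ell$ be the corresponding semi-local $H^2$, which is torsion. By \cite[Theorem 12.4]{Ka}, $\Hh^1$ is torsion-free of rank one and $\Hh^2_\Sigma$ is torsion. Put $X_0=\ker(\Hh^2_\Sigma\to\bigoplus_\ell\Hh^2_\ell)$. The cokernel of this map is finite, because $H^0(\QQ_\infty,A)$ is finite. So Kato's module $\mathbf H^2(T)^\eta$ has characteristic ideal $\Char X_0\cdot\Char\Hh^2_p$.

In these terms, \cite[Theorem 12.5]{Ka} says that $\Char X_0$ divides $\Char(\Hh^1/\Lambda\kato)$ after inverting $p$. Under (E) it says moreover that $\kato\in\Hh^1$ and that the divisibility holds in $\Lambda$. Kato's main conjecture \cite[Conjecture 12.10]{Ka} is the equality
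\[ \Char X_0\cdot\Char\Hh^2_p=\Char(\Hh^1/\Lambda\kato). \]

\subsection{Signed Selmer groups}\label{signed}

Let $\Col_1,\Col_2$ be a pair of Coleman maps. Define $\Sel^i_p(f/\QQ_\infty)$ to be the group of classes in $H^1(\QQ_\infty,A)$ which are locally trivial away from $p$ and orthogonal to $\ker\Col_i$ at $p$. Let $X_i$ be the $\eta$-component of its Pontryagin dual. As in \cite[\S6.2]{LLZ} and \cite[\S1.2]{CLW}, Poitou--Tate duality gives an exact sequence
\[ \Hh^1\longrightarrow\image(\Col_i)\longrightarrow X_i\longrightarrow X_0\longrightarrow0 . \]

\begin{proposition}\label{cotorsion}
If $\tilde L_{p,i}\ne0$, then the assertions of Theorem~\ref{intromain}(a) hold for $i$.
\end{proposition}

\begin{proof}
This is the argument of \cite[\S7]{Ko}. The first map above is non-zero, hence injective. So for any non-zero submodule $Z\subset\Hh^1$ we have an exact sequence of torsion modules
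\begin{equation}\label{PT}
0\to\Hh^1/Z\to\image(\Col_i)/\Col_i(Z)\to X_i\to X_0\to0 .
\end{equation}
Take $Z=\Lambda p^a\kato$, with $a=0$ under (E). The claims follow from Kato's divisibility and the multiplicativity of characteristic ideals.
\end{proof}

\subsection{Bloch--Kato Selmer groups}

\begin{theorem}\label{growth}
For each $r$ there is $w_r^{\mathrm{alg}}\in\QQ^2$ such that $\Sel_{n,j}$ is finite and $\len\Sel_{n,j}=w_r^{\mathrm{alg}}[n]$, for $0\le j\le k-2$ and large $n\equiv r\bmod P$.
\end{theorem}

\begin{proof}
Throughout, $n\equiv r$ is large. Put $\rho=\chi_{n,j}\kappa^j$ and $T_\rho=T\otimes_\OO\OO_n(\rho^{-1})$, and let $A_\rho$ be the Cartier dual of $T_\rho$. Note that $\len$ is the valuation of the Fitting ideal. For a finitely generated torsion $\Lambda$-module $X$, let $w^*(X)$ be the minimum of $w$ on its Fitting ideal. Then $\len(X\otimes_{\Lambda,\rho}\OO_n)=w^*(X)[n]$. This applies to the global and local groups $H^2(-,T_\rho)$, which are specializations of $\Hh^2_\Sigma$ and $\Hh^2_\ell$. It also applies to $H^0(\QQ,A_\rho)^\vee$, which is a specialization of a finite $\Lambda$-module $Y$.

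For $\ell\in\Sigma\setminus\{p\}$ the group $H^1(\QQ_\ell,T_\rho)$ is finite, so it equals $H^1_f(\QQ_\ell,T_\rho)$. At $p$, neither $V(\rho^{-1})$ nor its dual has crystalline periods, since $\chi_{n,j}$ is highly ramified. Hence $H^1_f(\Qp,T_\rho)$ is the kernel of the dual exponential. We normalize the latter as a linear form $\Phi$ which sends the image of $y\in\cH$ to $S_{n,j}(y)$. Poitou--Tate duality gives an exact sequence
\begin{multline}\label{PTn}
H^1(G_\Sigma,T_\rho)\xrightarrow{\ \Phi\ }\Phi\big(H^1(\Qp,T_\rho)\big)\to\Sel_{n,j}^\vee\to H^2(G_\Sigma,T_\rho)\\
\to\bigoplus_{\ell\in\Sigma}H^2(\QQ_\ell,T_\rho)\to H^0(\QQ,A_\rho)^\vee\to0 .
\end{multline}

Let $G$ be $G_\Sigma$ or $G_{\Qp}$. The $\eta$-part of the Iwasawa cohomology of $G$ is computed by a complex $C^0\to C^1\xrightarrow{\partial}C^2$ of finite free $\Lambda$-modules, whose specialization at $\rho$ computes $H^*(G,T_\rho)$ \cite[\S\S4.2 and 8.4]{Ne}. Let $b$ be the rank of $C^2$, and consider the elements
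\[ \sum_{a=0}^b(-1)^a\det(\partial x_0,\dots,\widehat{\partial x_a},\dots,\partial x_b)\,x_a\qquad(x_0,\dots,x_b\in C^1). \]
They are cocycles by Cramer's rule, and their formation commutes with base change. Suppose we base change to a discrete valuation ring over which the cokernel of $\partial$ has finite length. By the Smith normal form, these elements then generate $\ker\partial$ multiplied by the Fitting ideal of that cokernel.

Let $Z_\Sigma\subset\Hh^1$ and $Z_p\subset\cH$ be the submodules generated by their classes. Localizing at height one primes, we see that $\cH/Z_p$ is torsion and that
\begin{equation}\label{basic}
\Char(\Hh^1/Z_\Sigma)=\Char\Hh^2_\Sigma=\Char X_0\cdot\prod_{\ell\in\Sigma}\Char\Hh^2_\ell .
\end{equation}
Let $Z$ be $Z_\Sigma$ or $Z_p$, according to $G$. It contains a non-zero multiple of $\kato$. So the minimum $w_r(Z)$ of $w_r$ on a finite set of generators is finite, by Theorem~\ref{Lvalues}. Specializing to $\OO_n$ and applying both parts of Theorem~\ref{local} to these generators, we obtain
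\[ v_p\big(\Phi(H^1(G,T_\rho))\big)+\len H^2(G,T_\rho)=w_r(Z)[n]. \]
Substituting this into \eqref{PTn} proves the theorem, with
\begin{equation}\label{walg}
w_r^{\mathrm{alg}}=w_r(Z_\Sigma)-w_r(Z_p)-\sum_{\ell\in\Sigma,\ \ell\ne p}w^*(\Hh^2_\ell)+w^*(Y).
\end{equation}
\end{proof}

\subsection{Proof of Theorem~\ref{intromain}}\label{conclusion}

For any pair of Coleman maps, at least one of $\tilde L_{p,1},\tilde L_{p,2}$ is non-zero, by Theorem~\ref{Lvalues}. If, say, $\tilde L_{p,2}=0$, we replace $\Col_2$ by $\Col_1+\Col_2$. Part (a) then follows from Proposition~\ref{cotorsion}.

Now suppose that $V|_{G_{\Qp}}$ is not induced. Take $z_1,z_2$ as in Proposition~\ref{adapted}, and write $\kato=F_1z_1+F_2z_2$. If $F_2=0$, then $w_r(z_1)\ne\infty$, and we replace $z_1$ by $z_1+p^az_2$ with $a$ large. This preserves \eqref{orthogonal} and makes both coordinates non-zero. The case $F_1=0$ is symmetric. After rescaling the $z_i$, the dual basis maps $\cH$ into $\Lambda$, and we take it as our pair of Coleman maps. Then (a) holds, and \eqref{orthogonal} gives the first formula of (b) with $c_i=w_r(z_i)$.

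The module $Z_\Sigma$ is torsion-free of rank one. So $Z_\Sigma=\mathfrak a\mathbf z$ for some $\mathbf z\in Q\otimes_\Lambda\Hh^1$ and some ideal $\mathfrak a$ of finite index in $\Lambda$. By \eqref{PT} and \eqref{basic},
\[ \big(\Col_i(\mathbf z)\big)=\Char X_i\cdot\Char\big(\Lambda/\image(\Col_i)\big)\cdot\prod_{\ell\in\Sigma}\Char\Hh^2_\ell . \]
By \eqref{orthogonal}, we have $w_r(Z_\Sigma)=w^*(\Lambda/\mathfrak a)+\min_i\big(w(\Col_i\mathbf z)+c_i\big)$. So \eqref{walg} gives the second formula of (b), with $(0,d)=w^*(\Lambda/\mathfrak a)+w^*(Y)$ and
\[ c_i'=c_i+w\big(\Lambda/\image(\Col_i)\big)+w(\Hh^2_p)-w_r(Z_p)+\sum_{\ell\in\Sigma,\ \ell\ne p}\big(w(\Hh^2_\ell)-w^*(\Hh^2_\ell)\big). \]

Finally, suppose that $T/\varpi T$ is irreducible. Being odd, it is absolutely irreducible. Hence $Y=0$, and a minimal complex for $G_\Sigma$ has $C^0=0$. Then $C^1$ has rank $b+1$, so $Z_\Sigma$ is cyclic and $\mathfrak a=\Lambda$. Thus $d=0$. \qed

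\end{document}
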